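\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\newcommand{\Isom}{\underline{\mathrm{Isom}}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\kb}{\bar k}
\newcommand{\xb}{\bar x}
\newcommand{\Xb}{\bar X}

\begin{document}
\title[The Fundamental Sequence of Nori's Group]{A Short Proof of Zhang's Theorem on the Fundamental Sequence of Nori's Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a geometrically connected and geometrically reduced scheme over a field $k$. L.~Zhang studied Nori's fundamental group scheme of $X$ at a geometric point, and determined to what extent its fundamental sequence is exact. We give a short proof of his theorem. The three cases of the descent statement follow from a single lemma on maps to finite schemes. The counterexample to normality is replaced by a torsor of isomorphisms between two coverings, which needs no computation and whose smallest instance is the inclusion $S_3\subset S_4$ over $\R$. The same construction decides when the \'etale version of the sequence is exact.
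\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}

Let $X$ be a geometrically connected variety over a field $k$, and let $\xb\in X(\kb)$. Grothendieck showed that $\pi_1^{\text{\'et}}(X,\xb)$ is an extension of the absolute Galois group of $k$ by $\pi_1^{\text{\'et}}(\Xb,\xb)$ \cite[IX, 6.1]{SGA1}. Nori \cite{Nori} replaced \'etale coverings by torsors under arbitrary finite $k$-group schemes, each marked with a rational point. His group is trivial for $\Spec k$, so no such extension is available for it.

Zhang \cite{Zh} marks the torsors with a geometric point instead. Using all finite group schemes, the \'etale ones, or the local ones, he obtains profinite $k$-group schemes $\pi^I(X/k,\xb)$ for $I=N,E,L$ respectively, and a sequence
\begin{equation}\label{seq}
1\to\pi^I(\Xb/k,\xb)\to\pi^I(X/k,\xb)\to\pi^I(k/k,\xb)\to1.
\end{equation}
The definitions are recalled in \S1. Our aim is to give a simpler proof of his main result on this sequence \cite[Theorem 0.5]{Zh}.

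\begin{thm}\label{main} {\rm (See \S2).}
Let $X$ be a geometrically connected and geometrically reduced $k$-scheme, let $\xb\in X(\kb)$, and let $I\in\{N,E,L\}$.
\begin{enumerate}[\rm(a)]
\item The sequence \eqref{seq} is a complex and is exact on the right. It is exact in the middle if and only if every $(P,G,\xi)\in I(X/k,\xb)$ satisfies the following two conditions.
\begin{enumerate}[\rm(i)]
\item If it is saturated, then $\pi^I(\Xb/k,\xb)$ has normal image in $G$.
\item If it becomes trivial over $\Xb$, then it is isomorphic to the pull-back of an object of $I(k/k,\xb)$.
\end{enumerate}
\item Condition {\rm(i)} holds if $G$ is \'etale and $P$ is connected, and also if $G$ is local and $k$ is perfect. It can fail for $G$ \'etale and $P$ disconnected.
\item Condition {\rm(ii)} holds if $k$ is perfect, or $X$ is proper, or $G$ is \'etale. It can fail in the absence of these three hypotheses.
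\item The sequence need not be exact on the left: this happens for $I=L$.
\end{enumerate}
\end{thm}

There are two main simplifications. The first concerns (c), which is proved in \cite[3.6, 3.11]{Zh} by a separate argument for each hypothesis. We note that a trivialization over $\Xb$ has a descent cocycle
$$X\times_k\Spec(\kb\otimes_k\kb)\to G,$$
and that each hypothesis makes this map independent of the variable in $X$ (\ref{constant}). The cocycle then defines the required torsor over $k$.

The second concerns the failure of (i), the hardest part of the original proof. The example in \cite[3.9]{Zh} is built inside a group of order $2048$, over a field chosen to realize an auxiliary Galois group whose defining relations are checked one at a time. We use instead the torsor of isomorphisms between two coverings of the same degree. For a suitable marked point, the image of $\pi^I(\Xb/k,\xb)$ fixes exactly one sheet and the image of $\pi^I(X/k,\xb)$ moves that sheet. So the first image is not normal in the second (\ref{nonnormal}).

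In addition, the positive \'etale case of (b) becomes a remark on stabilizers, and (d) becomes a comparison of two coefficients. We need none of the Noetherian or quasi-compactness assumptions made in \cite[3.6, 3.7, 3.11]{Zh}. The torsor of isomorphisms also gives the following complement, whose second assertion is left undecided in \cite[3.3]{Zh}.

\begin{thm}\label{complement} {\rm (See \S3).}
Let $X$ be as in {\rm\ref{main}} and let $I=E$. Then \eqref{seq} is exact in the middle if and only if $k$ is separably closed or every finite \'etale covering of $X$ splits completely over $\Xb$. If $X$ is quasi-compact and quasi-separated, then \eqref{seq} is exact on the left.
\end{thm}

Several ingredients come from earlier work. The material of \S1 is due to Nori \cite[Chapter II]{Nori} and, for geometric base points, to Zhang; we include proofs so that nothing from \cite{Zh} is assumed. The formal argument for (a), the use of the quotients $P/H$ and of stabilizers of components, and the idea of comparing two fibres in \ref{nodescent} are taken from \cite[\S3]{Zh}. Lemma \ref{constant} is of a standard kind; compare the notion of inflexibility of Borne and Vistoli \cite{BV}. Recently Kumar and Nair \cite{KN} obtained an exact sequence for varieties over a perfect field by admitting only group schemes whose \'etale quotient is constant. Their fundamental group is a different one, and it excludes the twisted forms used in \ref{nonnormal}.

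\section*{Notations and Conventions}

\begin{enumerate}[(i)]
\item We write $\Gamma=\mathrm{Aut}(\kb/k)$ and $\bar Y=Y\times\Spec\kb$. Products without a subscript are taken over $k$, and $\Xb$ is regarded as a $k$-scheme.
\item Subgroups are closed $k$-subgroup schemes, and surjective homomorphisms are faithfully flat ones. A subgroup of a profinite group scheme is determined by its images in the finite quotients, because the coordinate ring is the union of those of the finite quotients.
\item Torsors are right torsors for the fpqc topology. If $P\to Z$ is a torsor under a finite group scheme $G$ and $H\subseteq G$, then $P/H$ is a finite $Z$-scheme and $P\to P/H$ is an $H$-torsor.
\item Morphisms of schemes, affine schemes, and hence our torsors satisfy fpqc descent \cite[2.55, 4.33]{Vi}. If $X\ne\emptyset$, the projection $X\times T\to T$ is an fpqc covering, whether or not $X$ is quasi-compact.
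\item The product of a geometrically reduced $k$-scheme and a reduced one is reduced \cite[\S4.6]{EGA}. In particular $\kb\otimes_k\kb$ is reduced when $k$ is perfect.
\item The subgroups of a finite \'etale $k$-group scheme $G$ correspond to the $\Gamma$-stable subgroups of $G(\kb)$. For a $k$-scheme $Y$, the map $\bar Y\to Y$ is closed and its fibres are the $\Gamma$-orbits. Hence the $\Gamma$-stable open and closed subsets of $\bar Y$ are the preimages of the open and closed subsets of $Y$.
\end{enumerate}

\section{The Arithmetic Fundamental Group Scheme}

Let $Z$ be a connected reduced $k$-scheme and let $z\in Z(\kb)$. We shall take $Z=\Xb$, $X$ and $\Spec k$; in the last case we write $k/k$ for $Z/k$.

\begin{defn}
Every finite $k$-group scheme is of \emph{type $N$}. The \'etale ones are of \emph{type $E$} and the connected (or \emph{local}) ones are of \emph{type $L$}. An object of $I(Z/k,z)$ is a triple $(P,G,\xi)$, where $G$ is of type $I$, $P\to Z$ is a $G$-torsor, and $\xi\in P(\kb)$ lies over $z$. A morphism is a homomorphism of groups together with an equivariant $Z$-morphism of torsors preserving the marked points. We put $\pi^I(Z/k,z)=\varprojlim G$, the limit being taken over this category.
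\end{defn}

Each type is stable under products, subgroups and quotients.

\begin{prop}[Nori]\label{classify}
The category $I(Z/k,z)$ is cofiltered. For $G$ of type $I$, the set $\Hom(\pi^I(Z/k,z),G)$ is the set of isomorphism classes of pointed $G$-torsors over $Z$, naturally in $G$ and in $(Z,z)$.
\end{prop}

\begin{proof}
There is a final object, so for the first claim it suffices to construct fibred products. Let $(\phi_i,h_i):(P_i,G_i,\xi_i)\to(P_0,G_0,\xi_0)$ be morphisms, $i=1,2$. Put $P=P_1\times_ZP_2$, $G=G_1\times G_2$ and $H=G_1\times_{G_0}G_2$. Define $\delta:P\to G_0$ by $\phi_1(y_1)=\phi_2(y_2)\,\delta(y_1,y_2)$. This map is equivariant for the action $u\mapsto h_2(g_2)^{-1}uh_1(g_1)$ of $G$ on $G_0$, under which the orbit of $1$ is a closed subscheme $O\cong H\backslash G$. Since $G_0$ is discrete, $\delta^{-1}(O)$ is a $G$-stable closed subscheme with open support, and it contains $(\xi_1,\xi_2)$. It descends to a non-empty closed subscheme of $Z$ with open support, which must be $Z$. So $\delta$ maps $P$ equivariantly to $H\backslash G$, and $\delta^{-1}(1)=P_1\times_{P_0}P_2$ is an $H$-torsor, as required.

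Now let $G$ be any group of type $I$. As $G$ is of finite presentation, $\Hom(\varprojlim G_j,G)=\varinjlim\Hom(G_j,G)$. Pushing $P_j$ forward along $G_j\to G$ maps this colimit to the set of classes of pointed $G$-torsors. The inverse map sends $(P,G,\xi)$ to $\mathrm{id}_G$, placed at the index $(P,G,\xi)$.
\end{proof}

\begin{defn}
The \emph{monodromy group} of $(P,G,\xi)$ is the image of the corresponding homomorphism $\pi^I(Z/k,z)\to G$. The triple is \emph{saturated} if this image is $G$, and \emph{trivial} if it is $1$. A \emph{reduction} to $H\subseteq G$ is an $H$-torsor $P'\subseteq P$ over $Z$ containing $\xi$.
\end{defn}

\begin{cor}\label{reduction}
For $H\subseteq G$ the following are equivalent: the monodromy group lies in $H$; there is a reduction to $H$; the map $P/H\to Z$ has a section through $\xi H$. In particular the monodromy group does not depend on $I$, and the reduction to it is saturated.
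\end{cor}

\begin{proof}
The first equivalence is the naturality of \ref{classify} in $G$. For the second, send a reduction $P'$ to $P'/H$, and a section to its preimage in $P$.
\end{proof}

\section{The Fundamental Sequence}

From now on $X$ and $\xb$ are as in \ref{main}, and we abbreviate the three groups in \eqref{seq} to $\pi_{\Xb}$, $\pi_X$, $\pi_k$. Given a triple $(P,G,\xi)$ over $X$, we write
$$M_0\subseteq M\subseteq G$$
for the monodromy groups of $\bar P\to\Xb$ and of $P\to X$, that is, for the images of $\pi_{\Xb}$ and $\pi_X$.

\subsection{The General Case}

\begin{lem}\label{constant}
Let $F$ be a finite $k$-scheme and $T$ an affine $k$-scheme. Assume that $T$ is reduced, or $F$ is \'etale, or $X$ is proper. Then every $k$-morphism $f:X\times T\to F$ factors through $T$.
\end{lem}

\begin{proof}
If $X$ is proper then $H^0(X,\mathcal O)=k$, so $H^0(X\times T,\mathcal O)=H^0(T,\mathcal O)$. This suffices because $F$ is affine.

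In the other cases let $W\subseteq X\times X\times T$ be the closed subscheme defined by $f(x_1,t)=f(x_2,t)$. By descent along $X\times T\to T$, we must show that $W$ is the whole scheme. Over a geometric point of $T$, the map $f$ goes from a connected scheme to a discrete one, so $W$ contains every point. If $T$ is reduced, so is $X\times X\times T$, and we are done. If $F$ is \'etale, its diagonal is an open immersion, so $W$ is an open subscheme and we are done again.
\end{proof}

\begin{prop}\label{formal}
Assertion {\rm(a)} of {\rm\ref{main}} holds.
\end{prop}

\begin{proof}
Let $(Q,G,q)\in I(k/k,\xb)$. The morphism $\Xb\to\Spec\kb\xrightarrow{q}Q$ trivializes its pull-back to $\Xb$. So \eqref{seq} is a complex.

Let $H$ be the monodromy group of its pull-back to $X$. By \ref{reduction} there is a morphism $X\to Q/H$ sending $\xb$ to $qH$. By \ref{constant} this morphism factors through $\Spec k$, so $qH$ is a rational point and $Q$ itself reduces to $H$. Thus $\pi_X$ and $\pi_k$ have the same image in each finite quotient of $\pi_k$, and $\pi_X\to\pi_k$ is surjective.

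Let $J$ be its kernel. By \ref{classify}, condition (ii) says that a homomorphism $\pi_X\to G$ which kills $\pi_{\Xb}$ also kills $J$. So exactness in the middle implies (i) and (ii). Conversely, assume (i) and (ii), and let $G$ be a finite quotient of $\pi_X$. By (i) we may form the group $G/M_0$, and by (ii) the map $\pi_X\to G/M_0$ kills $J$. Hence $J$ and $\pi_{\Xb}$ have the same image in every such $G$, and the sequence is exact in the middle.
\end{proof}

\begin{prop}\label{descent}
Condition {\rm(ii)} holds for $(P,G,\xi)$ if $k$ is perfect, or $G$ is \'etale, or $X$ is proper.
\end{prop}

\begin{proof}
Put $S=\Spec\kb$. A trivialization over $\Xb$ is an $X$-morphism $s:X\times S\to P$ sending $\xb$ to $\xi$. Define $g:X\times S\times S\to G$ by
$$s(x,t_2)=s(x,t_1)\,g(x,t_1,t_2).$$
Lemma \ref{constant} applies to $T=S\times S$ and $F=G$ under each of the three hypotheses, so $g=g(t_1,t_2)$ does not depend on $x$. The identity $g(t_1,t_3)=g(t_1,t_2)g(t_2,t_3)$ holds after the faithfully flat base change $X\times S^3\to S^3$, hence on $S^3$. By descent, $g$ defines a $G$-torsor $Q$ over $k$ with a point $q\in Q(S)$ such that $q(t_2)=q(t_1)g(t_1,t_2)$. Now $X\times Q$ and $P$ have sections $q$ and $s$ over $\Xb$ with the same cocycle. So there is an isomorphism of torsors $X\times Q\cong P$ taking $q$ to $s$, and therefore $(\xb,q)$ to $\xi$.
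\end{proof}

\begin{ex}\label{nodescent}
Let $k$ be imperfect of characteristic $p$, and let $c\in k\setminus k^p$. Over $X=\A^1_k=\Spec k[t]$ consider the $\alpha_p$-torsor
$$P:\quad y^p=c\,t^p,$$
marked with its only point over $\xb$. The section $y=c^{1/p}t$ trivializes it over $\Xb$. Its fibre at $t=0$ has a rational point and its fibre at $t=1$ has none, so it is not a pull-back from $k$. Thus (ii) fails for $I=N$ and $I=L$. Together with \ref{descent}, this proves (c).
\end{ex}

\subsection{The \'Etale Case}

Let $(P,G,\xi)$ be a triple over $X$ with $G$ \'etale. Since $\Xb$ is connected, the finite \'etale covering $\bar P$ has finitely many connected components, and $G(\kb)$ permutes them transitively. Let $C$ be the component containing $\xi$ and let $D\subseteq G(\kb)$ be its stabilizer, so that $C\to\Xb$ is a $D$-torsor. The group $\Gamma$ acts on $\bar P$ and on $G(\kb)$, with $\sigma(yg)=\sigma(y)\sigma(g)$. Hence $\sigma(D)$ is the stabilizer of $\sigma(C)$.

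\begin{lem}\label{generated}
The group $M_0(\kb)$ is generated by the subgroups $\sigma(D)$, $\sigma\in\Gamma$.
\end{lem}

\begin{proof}
A reduction of $\bar P$ to $H\subseteq G$ is open and closed, so it contains $C$; this forces $D\subseteq H(\kb)$. Conversely, if $D\subseteq H(\kb)$, then $C\cdot H(\kb)$ is a reduction to $H$. By \ref{reduction}, $M_0(\kb)$ is therefore the smallest $\Gamma$-stable subgroup containing $D$.
\end{proof}

The first case of the next statement is the one needed for \ref{main}. The second is the other case treated in \cite[3.7]{Zh}.

\begin{prop}\label{normal}
The subgroup $M_0$ is normal in $G$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $P$ is connected.
\item The triple is saturated and the reduction of $\bar P$ to $M_0$ is connected, that is, $M_0(\kb)=D$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Here $\Gamma$ permutes the components of $\bar P$ transitively. So the groups $\sigma(D)$ are the stabilizers of all the components, that is, all the conjugates of $D$. They generate a normal subgroup.

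(2) Here $D$ is $\Gamma$-stable, and so is its normalizer $H$. The union of the components with stabilizer $D$ is $C\cdot H$. It is $\Gamma$-stable, so it descends to a reduction of $P$ to $H$. By saturation, $H=G(\kb)$.
\end{proof}

\begin{prop}\label{nonnormal}
Let $K/k$ be a finite separable extension of degree $d\ge2$. Let $Y\to X$ be a finite \'etale covering of degree $n\geq 2$ such that $\bar Y\to\Xb$ has no section. Then {\rm(i)} fails for a saturated triple over $X$ whose group is \'etale and whose torsor is disconnected.
\end{prop}

\begin{proof}
Write $X_K=X\times\Spec K$ and put
$$V=Y\sqcup X_K,\qquad F=\Spec(k^n\times K),\qquad G=\Aut_k(F),\qquad P=\Isom_X(X\times F,V).$$
Both $V\to X$ and $F\to\Spec k$ are finite \'etale of degree $n+d$, so $P$ is a torsor under the \'etale group $G$. Here $G(\kb)$ is the symmetric group of $F(\kb)$, on which $\Gamma$ acts by conjugation. A point of $P$ over $\xb$ is a bijection from $F(\kb)$ to the fibre $V_{\xb}$.

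The $\Gamma$-set $F(\kb)$ consists of $n$ rational points and one orbit $O$ of length $d$. Choose a rational point $a$ and a point $b\in O$, and let
$$A=\{a\}\cup(O\setminus\{b\}).$$
Mark $P$ with any bijection $\xi$ that takes $A$ onto the fibre of $X_K$.

\emph{The only fixed point of $M_0(\kb)$ is $a$.} For $f\in F(\kb)$, evaluation at $f$ maps $C$ onto the component of $\bar V$ through $\xi(f)$. The fibre of that component over $\xb$ is therefore $\xi(Df)$. The components of $\bar V$ of degree one are exactly the $d$ copies of $\Xb$ coming from $X_K$, so the fixed set of $D$ is $A$. By \ref{generated}, the fixed set of $M_0(\kb)$ is $\bigcap_\sigma\sigma(A)=\{a\}$.

\emph{The group $M(\kb)$ does not fix $a$.} Let $P'\subseteq P$ be the reduction to $M$. If $M$ fixed $a$, evaluation at $a$ would induce a section $X=P'/M\to V$ through $\xi(a)$. As $X$ is connected, this section would land in $X_K$ and give a $k$-morphism $X\to\Spec K$. This contradicts \ref{constant}, since $\Spec K$ has no $k$-point.

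A group preserves the fixed set of each of its normal subgroups, so $M_0$ is not normal in $M$. Hence the saturated triple $(P',M,\xi)$ violates (i), and $P'$ is disconnected by \ref{normal}(1).
\end{proof}

\begin{ex}\label{S4}
Take $k=\R$, $K=\C$, $X=\Spec\R[t,t^{-1}]$, and let $Y$ be the covering $y^2=t$. Number $F(\C)=\{1,2,3,4\}$ so that complex conjugation is $(23)$, and take $a=4$, $b=2$. Then $D=\langle(12)\rangle$ and $M_0(\C)=\langle(12),(13)\rangle=S_3$. The group $M(\C)$ contains $S_3$ and moves $4$, so it is $S_4$. Thus (i) fails for $I=N$ and $I=E$.
\end{ex}

\subsection{The Infinitesimal Case}

\begin{prop}\label{local}
If $k$ is perfect and $G$ is local, then $M_0=M$. In particular {\rm(i)} holds, and $\pi^L(\Xb/k,\xb)\to\pi^L(X/k,\xb)$ is surjective.
\end{prop}

\begin{proof}
By \ref{reduction} there is an $X$-morphism $s:\Xb\to P/M_0$ through $\xi M_0$. Each geometric fibre of the finite morphism $P/M_0\to X$ has a single point, so any two $X$-morphisms from a reduced scheme to $P/M_0$ coincide. This applies to the two pull-backs of $s$ to the reduced scheme $\Xb\times_X\Xb=X\times\Spec(\kb\otimes_k\kb)$. Hence $s$ descends to $X$, and $M\subseteq M_0$ by \ref{reduction}.
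\end{proof}

Together with \ref{normal}, \ref{nonnormal} and \ref{S4}, this proves (b).

\begin{ex}\label{left}
Let $k\ne\kb$ be perfect of characteristic $p$, and let $X=\A^1_k$. An $\alpha_p$-torsor has a unique marking, and the $\alpha_p$-torsors over an affine $k$-scheme $\Spec R$ are classified by $R/R^p$. If $\pi^L(\Xb/k,\xb)\to\pi^L(X/k,\xb)$ were injective, it would be an isomorphism by \ref{local}. Then \ref{classify} would make
$$k[t]/k[t]^p\longrightarrow\kb[t]/\kb[t]^p$$
bijective. But $p$-th powers have no linear term, so for $c\in\kb\setminus k$ the class of $ct$ is not in the image. This proves (d) and completes the proof of \ref{main}.
\end{ex}

\section{Further Remarks}

This section proves \ref{complement}. It is not needed for \ref{main}.

\begin{cor}
For $I=E$, the sequence \eqref{seq} is exact in the middle if and only if $k$ is separably closed or every finite \'etale covering of $X$ splits completely over $\Xb$. If neither holds, exactness in the middle also fails for $I=N$.
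\end{cor}

\begin{proof}
In the first case $\Gamma=1$, and in the second $D=1$ for every \'etale triple. Either way $M_0(\kb)=D$ by \ref{generated}. So (i) holds by \ref{normal}(2), and (ii) holds by \ref{descent}.

If neither holds, some connected covering $Y\to X$ does not split over $\Xb$. As $\Gamma$ permutes the components of $\bar Y$ transitively, they all have the same degree, which exceeds one. So \ref{nonnormal} applies.
\end{proof}

The last proof enlarges a $\Gamma$-set by fixed points, a device familiar from the theory of free profinite products (cf.\ \cite[\S9.1]{RZ}).

\begin{prop}
If $X$ is quasi-compact and quasi-separated, then the homomorphism $\pi^E(\Xb/k,\xb)\to\pi^E(X/k,\xb)$ is injective.
\end{prop}

\begin{proof}
Let $h:\pi^E(\Xb/k,\xb)\to G$ classify a triple $(U,G,\xi)$ over $\Xb$. It suffices to show that every such $h$ kills the kernel.

Finite \'etale coverings are insensitive to purely inseparable base extension \cite[IX, 4.10]{SGA1}, and are of finite presentation. So $U\to\Xb$ is the pull-back of a finite \'etale covering $V\to X_K$, for some finite separable $K\subseteq\kb$. Regard $V$ as a covering of $X$. Then $\bar V=U\sqcup U'$, where $U'\to\Xb$ has some degree $r\geq0$. Put $F=G\sqcup\Spec(k^r)$ and $P=\Isom_X(X\times F,V)$. Letting $G$ act on itself by left translations, we view $G\times S_r$ as a subgroup of $\Aut_k(F)$.

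A point $u$ of $U$ and an ordering of the corresponding fibre of $U'$ determine a point of $\bar P$: it is $g\mapsto ug$ on $G$, and the given ordering on $\Spec(k^r)$. This embeds the $(G\times S_r)$-torsor
$$U\times_{\Xb}\Isom_{\Xb}\bigl(\Xb\times\Spec(k^r),U'\bigr)$$
equivariantly in $\bar P$. Mark $P$ with a point of this torsor lying over $\xi$. By \ref{classify}, the composite
$$\pi^E(\Xb/k,\xb)\to\pi^E(X/k,\xb)\to\Aut_k(F)$$
then takes values in $G\times S_r$, and its first component is $h$. So $h$ kills the kernel of the first arrow.
\end{proof}

\end{document}
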